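\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Relational Communication with Many Players\\ and Private Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, at a fixed discount factor, repeated games in which three or more players have private information, monitor each other privately, and exchange messages and voluntary payments in arbitrarily many rounds. Under a generic rank condition, the Pareto frontier of the closure of the set of sequential equilibrium payoffs is given by one linear program: maximize the joint payoff, subject to total expected temptation not exceeding the discounted surplus. Truth-telling imposes no constraint, and the precision of monitoring is irrelevant. Thus impatient players acquire the full commitment power assumed in information design. We use a communication device with three or four players, and plain conversation with five or more.

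\medskip
\noindent\textbf{JEL Classification:} C73, D82, D83, D86
\end{abstract}

\section{Introduction}

Most long-run relationships involve several parties, each of whom knows and sees things that the others do not. We ask what such parties can achieve by talking and by making payments that no court enforces, when their patience is limited.

Consider a manager who is advised by several experts. Each expert holds part of the relevant information and has a stake in the decision. The parties would like to commit to a rule for collecting this information and passing some of it to the manager. But reports cannot be verified, and anyone may refuse to pay what he has promised.

Or consider a cartel whose members set prices secretly and observe only their own sales. The members report their sales and compensate each other with side payments. A firm can cut its price, misreport its sales, and refuse to compensate its rivals, and it can combine these deviations.

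Kolotilin and Li (2021) solve the case of one sender and one receiver whose decision is publicly observed. They show that voluntary transfers let the sender commit to any \emph{monotone} message rule, and that a decision can be enforced when the receiver's temptation is at most the discounted surplus. They leave multiple senders and receivers as an open problem. The obstacle is a familiar one. When messages or observations are private, the players share no history on which to base continuation play, and the usual recursive methods fail.

We study a finite stage game with private types, hidden actions, and private signals. The players can talk and pay in any finite number of rounds before and after acting. Our main result, Theorem~\ref{thm:main}, says that the supremum of the equilibrium joint payoffs is
\[
\max\Bigl\{\text{joint payoff}\;:\;\text{total expected temptation}\le \tfrac{\delta}{1-\delta}\,(\text{surplus over minmax})\Bigr\},
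\]
where the maximum is over \emph{all} random maps from type profiles to action profiles. The surplus can be divided in any way. The upper bound covers all Nash equilibria, including nonstationary equilibria in private strategies, and it is approached by sequential equilibria. The formula holds for every discount factor $\delta\in(0,1)$, with at most one exception. It requires a rank condition on the information structure. With three or more players this condition is generic, provided roughly that no player has more types, or more action--signal pairs, than all the others jointly.

Two things are absent from the formula. First, there is no truth-telling or monotonicity constraint. Players who care only slightly about the future can do as well as an information designer who observes all types and commits to a disclosure rule. Second, there is no monitoring technology. For example, in a three-player prisoner's dilemma with generic binary private signals, however noisy, nearly full cooperation is sustainable whenever $\delta$ exceeds the grim-trigger threshold for perfect monitoring.

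The key step is a way to collect large debts from players who can stop paying at any time. Weak evidence calls for large contingent payments, and a player who learns that he owes more than the relationship is worth will default. We arrange that he does not learn it. The players exchange many small random payments, whose distribution is slightly tilted by their reports. The tilt delivers the required transfer in expectation, but it barely moves beliefs along \emph{any} path. An honest player always expects to gain from continuing. A player who has cheated knows that the tilt is against him, and does about as well by leaving.

We also solve the game for monitoring structures that violate the rank condition, when one player is an uninformed outsider. Here subjective evaluation can sustain nearly efficient effort, while making the same evaluation public destroys all effort. Finally, we show that the formula fails on an open set of two-player games, and that it cannot hold with a number of rounds that is bounded independently of the monitoring structure.

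\subsection{Related Literature}

Levin (2002, 2003) and Goldl\"ucke and Kranz (2012) characterize public equilibria of repeated games with transfers at every discount factor. In their equilibria the \emph{realized} variation in payments is capped by the discounted surplus, so the quality of monitoring matters. Whitmeyer and Zhao (2026) rank monitoring structures under such a cap. In our model only expected payments are capped. Fuchs (2007) and Fong and Li (2017) show that withholding or garbling evaluations across periods can improve a relational contract. We also conceal performance, but within a period, and we reach a bound that no other equilibrium can exceed.

Most general results on private monitoring concern patient players (Compte 1998, Kandori and Matsushima 1998). Harrington and Skrzypacz (2011) construct collusive equilibria with reports and transfers. At a fixed discount factor, the closest work is by Sugaya and Wolitzky (2017, 2018). They derive recursive upper bounds that hold across monitoring structures, and give conditions under which these bounds are tight for \emph{some} monitoring structure. Our upper bound is of the same kind. Our contribution is that, with transfers, it is tight for almost every \emph{given} monitoring structure, and with private types as well. We know of no earlier characterization of this scope at a fixed discount factor. Sugaya and Wolitzky (2023) show that cooperation requires monitoring to be precise relative to discounting. Their stage payoffs are bounded, whereas the variance of our payments grows with the number of rounds.

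We use several existing tools. Our contingent transfers are balanced bets in the tradition of Cr\'emer and McLean (1988), Kosenok and Severinov (2008), and Rahman and Obara (2010), who assume that transfers are enforceable. Our rank condition is a linear version of the conditions of Kosenok and Severinov. Concealing punishments behind full-support observations follows Sekiguchi (1997) and Sugaya and Wolitzky (2017). Releasing a secret through slightly biased coins goes back to Luby, Micali, and Rackoff (1983), and uniform bounds on likelihood ratios define differential privacy (Dwork et al.\ 2006). H\"orner and Skrzypacz (2016) and Sadakane (2023) use many rounds of voluntary payments to buy information gradually. To remove the device we adapt the secure computation of Ben-Or, Goldwasser, and Wigderson (1988), in the form given by Maurer (2006). Gerardi (2004) obtains the same five-player threshold for one-shot games.

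\section{Model}

\subsection{Setup}

There are $n\ge2$ players with a common discount factor $\delta\in(0,1)$. Player $i$ has finite sets of types $\Theta_i$, actions $A_i$, and signals $Y_i$. In each period:
\begin{enumerate}
\item A type profile $\theta$ is drawn from a full-support prior $p$, independently of the past. Player $i$ observes $\theta_i$.
\item The players talk and pay.
\item The players simultaneously choose actions $a$. A signal profile $y$ is drawn with probability $q(y|\theta,a)$, and player $i$ observes only $y_i$.
\item The players talk and pay again.
\end{enumerate}
Player $i$'s stage payoff is $u_i(\theta,a)$ plus his net receipts. He learns about $u_i$ only through what he observes above. Repeated-game payoffs are discounted averages. We assume that each $y_i$ has positive marginal probability given each $(\theta,a)$. A pure sender is a player with one action, and a pure receiver is a player with one type.

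A \emph{protocol} specifies finitely many rounds for stages 2 and 4, together with a communication device. In each round the players send private messages to the device, receive private messages from it, and then simultaneously choose nonnegative payments to each other. Payments are observed by all players and by the device. The sets of messages and amounts are finite, and paying nothing is always allowed.\footnote{Limiting the amounts provides no commitment. Our equilibria use the amounts $0$ and $d$. If more amounts are allowed, each payment can be read as the largest originally allowed amount that does not exceed it. The excess is a gift that does not affect play and is attributed to an uninformative tremble.} The device can remember and randomize. It observes no types, actions, or signals, and it handles no money. A \emph{conversation} is a protocol in which the players only make announcements, each heard by a specified group, so that no device is needed.

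Sequential equilibrium is defined as usual, with strategies and beliefs converging at each information set. Let $V$ be the closure of the set of payoff vectors of sequential equilibria, taken over all protocols. Define $V_0\subset V$ in the same way using only conversations.

An \emph{outcome} is a map $\mu:\Theta\to\Delta(A)$. Its joint payoff is $U(\mu)=\E[\sum_iu_i(\theta,a)]$. The temptation of type $\theta_i$ when told to choose $a_i$, and the total expected temptation, are
\[
w_i(\theta_i,a_i)=\max_{a_i'}\E\bigl[u_i(\theta,a_i',a_{-i})-u_i(\theta,a)\,\big|\,\theta_i,a_i\bigr],
\qquad W(\mu)=\sum_i\E[w_i(\theta_i,a_i)].
\]
The function $W$ is a sum of maxima of linear functions of $\mu$, so it is convex and piecewise linear. Player $i$'s minmax payoff and the discounted surplus from joint payoff $v$ are
\[
\underline v_i=\min_{\nu:\Theta_{-i}\to\Delta(A_{-i})}\E\Bigl[\max_{a_i}\E_\nu[u_i(\theta,a_i,a_{-i})\,|\,\theta_i]\Bigr],
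\qquad
L(v)=\frac{\delta}{1-\delta}\Bigl(v-\sum_i\underline v_i\Bigr).
\]

\subsection{Identification}

Let $\pi$ be a real array on a finite set $X_1\times\dots\times X_n$. A matrix $M_i$ on $X_i\times X_i$ acts on the $i$th coordinate by
\[
(M_i\cdot\pi)(x)=\sum_{x_i'}M_i(x_i,x_i')\,\pi(x_i',x_{-i}).
\]
Call $\pi$ \emph{identifying} if $M_1\cdot\pi=\dots=M_n\cdot\pi$ holds only when all the $M_i$ are the same multiple of the identity. Thinking of $M_i$ as a manipulation by player $i$, this says that every manipulation changes the distribution of reports, and that no change could have been produced by every one of the players. Write $q^\theta$ for the array $q(y|\theta,a)$ with $X_i=A_i\times Y_i$.

\begin{assumption}\label{as:id}
The prior $p$ is identifying, and so is $q^\theta$ for each $\theta$.
\end{assumption}

The condition on $p$ holds trivially if there are no private types. With two senders and one pure receiver, it holds if the senders' joint type distribution is a nonsingular matrix. More generally, call the sizes $(m_1,\dots,m_n)$ \emph{comparable} if $m_i\le\prod_{j\ne i}m_j$ for all $i$ and the list is not $(2,2,2)$.

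\begin{lemma}\label{lem:generic}
Suppose $n\ge3$, the sizes $|\Theta_i|$ are comparable, the sizes $|A_i||Y_i|$ are comparable, and $|Y_i|\ge2$ for all $i$. Then Assumption~\ref{as:id} holds for all $(p,q)$ outside a closed set of Lebesgue measure zero.
\end{lemma}

In particular, the assumption allows types that are almost independent and signals that are almost uninformative.

\section{Equilibrium}

\subsection{Implementability}

We start with a necessary condition that does not use Assumption~\ref{as:id}.

\begin{proposition}\label{pr:nec}
Consider a Nash equilibrium under any protocol, and let $\mu^t$ be its outcome in period $t$. Each player $i$ gets at least $\underline v_i$, and $W(\mu^t)\le L(\sup_sU(\mu^s))$ for all $t$.
\end{proposition}

\begin{proof}
Suppose that in some period player $i$ pays nothing and sends fixed messages. Given the past and $\theta_{-i}$, the others' actions are then independent of $\theta_i$. By the minimax theorem, he has a type-dependent mixed action that secures $\underline v_i$. He can do this in every period.

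Let $C_i^t$ be his net receipts after the period-$t$ action, plus $\sum_{k\ge1}\delta^k$ times his stage payoff in period $t+k$. He can follow the equilibrium until he is due to choose $a_i$ in period $t$, switch to the action that attains $w_i(\theta_i,a_i)$ under $\mu^t$, never pay again, and secure $\underline v_i$ in each later period. Therefore
\[
\E[w_i]+\frac{\delta}{1-\delta}\,\underline v_i\le\E[C_i^t].
\]
Payments cancel across players, so $\sum_i\E[C_i^t]=\sum_{k\ge1}\delta^kU(\mu^{t+k})$. Summing over $i$ gives the result.
\end{proof}

The converse is the main work of the paper.

\begin{proposition}\label{pr:suf}
Suppose Assumption~\ref{as:id} holds. Let $\mu$ have full support and satisfy
\begin{equation}\label{eq:strict}
W(\mu)<L(U(\mu)).
\end{equation}
Let $v_i>\underline v_i$ for all $i$ and $\sum_iv_i=U(\mu)$. Then some protocol has a sequential equilibrium with outcome $\mu$ in every period and payoff vector $v$.
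\end{proposition}

To explain the construction, let $H=\{b\in\mathbb R^n:\sum_ib_i=0\}$ and call a vector of net receipts $b\in H$ a \emph{bill}. Assumption~\ref{as:id} yields an interim bill that depends on reported types and makes lying very costly in expectation. It also yields an ex-post bill that depends on all reports and recommendations. The latter leaves an honest player with an expected continuation surplus just above his temptation, and a dishonest player with none. Condition~\eqref{eq:strict} says that these rewards are affordable. But both bills may be far too large to be paid voluntarily.

We therefore collect each bill through a \emph{settlement} of $N$ rounds with a small unit $d$. The device draws a sequence $\xi=(\xi^1,\dots,\xi^N)$, where $\xi^k=(\xi^k_{ij})_{i\ne j}$ is a collection of bits. In round $k$ it privately tells each player $i$ to pay $d\xi_{ij}^k$ to each $j$. Net receipts after $k$ rounds are
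\[
S_i^k=d\sum_{l\le k}\sum_{j\ne i}(\xi_{ji}^l-\xi_{ij}^l).
\]
Let $Q$ be the uniform distribution over sequences.

\begin{lemma}\label{lem:settle}
Let $K>0$, $\eps\in(0,1)$, and $d=\eps/n$. There exist $N$, functions $\rho^k(\xi^1,\dots,\xi^k)\in[0,1]$ with $\rho^N=0$, and distributions $P_b$ over sequences, one for each $b\in H$ with $\|b\|\le K$, such that:
\begin{enumerate}
\item $P_b$ is affine in $b$, and $1-\eps\le P_b(\xi)/Q(\xi)\le1+\eps$ for every $\xi$;
\item $\E_b[S^N]=b$;
\item $\bigl|\E_b[S_i^N-S_i^k\,|\,\xi^1,\dots,\xi^k]-\rho^kb_i\bigr|\le\eps$ for all $i$, $k$, and $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $Q$, the increments $\Delta^k=S^k-S^{k-1}$ are independent, bounded, and have mean zero. Let $\sigma^2=nd^2/2$. For $b\in H$,
\begin{equation}\label{eq:cov}
\E_Q[\Delta_i^k\langle b,\Delta^k\rangle]=\frac{d^2}{2}\sum_{j}(b_i-b_j)=\sigma^2b_i.
\end{equation}
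Let $\tau$ be the first $k\le N$ with $\|S^k\|\ge N^{3/4}$, or $N$ if there is none. Doob's inequality gives $Q(\tau<N)=O(N^{-1/2})$. Hence $m=\E_Q[\tau]$ satisfies $m/N\to1$ as $N\to\infty$. Define
\[
Z_b^k=1+\frac{\langle b,S^{\min\{k,\tau\}}\rangle}{\sigma^2m}.
\]
This is a $Q$-martingale with mean one, and $Z_b^k=1+O(N^{-1/4})$ uniformly in $k$, $\xi$, and $b$. So for large $N$, $P_b=Z_b^NQ$ is a probability distribution that satisfies part 1. Martingale increments are orthogonal, so \eqref{eq:cov} gives
\begin{align*}
\E_b[S^N-S^k\,|\,\xi^1,\dots,\xi^k]
&=\frac{\E_Q[(S^N-S^k)(Z_b^N-Z_b^k)\,|\,\xi^1,\dots,\xi^k]}{Z_b^k}\\
&=\frac{\E_Q[(\tau-k)^+\,|\,\xi^1,\dots,\xi^k]}{mZ_b^k}\,b.
\end{align*}
Taking $k=0$ proves part 2. Set $\rho^k=\E_Q[(\tau-k)^+|\xi^1,\dots,\xi^k]/N$. Part 3 holds for large $N$ because $N/(mZ_b^k)\to1$ uniformly.
\end{proof}

Part 1 has two consequences. A player who assigns mean $\bar b$ to the bill faces exactly the distribution $P_{\bar b}$, however dispersed the bill is. And no sequence of payments moves his beliefs by more than $O(\eps)$. Part 3 says that a fraction $\rho^k$ of the expected bill is outstanding after round $k$. His decision to keep paying thus depends on the expected bill and not on the realized one.

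If a player does not pay as told, the device has the others minmax him. They do not notice, because every pattern of payments and recommendations also occurs on the equilibrium path. One detail requires care. A player who defaults during the interim settlement may already have been compensated for an unfavorable use of his report. The device therefore punishes him in the current period only with probability $\rho^k$, and otherwise uses his report as planned.

\subsection{Conversation}

\begin{proposition}\label{pr:conv}
Under the hypotheses of Proposition~\ref{pr:suf}, suppose $n\ge5$. Then there are conversations with sequential equilibria whose outcomes and payoffs are arbitrarily close to $\mu$ and $v$.
\end{proposition}

The players store the device's memory in shares, of which each player lacks one. Every message that matters for the computation is sent by three players, so no single player can alter it.

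\subsection{Optimality}

Define
\begin{equation}\label{eq:program}
\overline v=\max_\mu\ U(\mu)\quad\text{subject to}\quad W(\mu)\le L(U(\mu)).
\end{equation}
This can be written as a linear program. It is feasible, because the outcome of a static Bayes--Nash equilibrium satisfies the constraint.

Call $\delta$ \emph{regular} if some outcome satisfies \eqref{eq:strict}, or if $\overline v=\sum_i\underline v_i$. At most one discount factor is irregular: if $\overline v>\sum_i\underline v_i$ at some $\delta$, then the optimal outcome satisfies \eqref{eq:strict} at every higher discount factor. Every $\delta$ is regular if some static equilibrium gives some player more than his minmax payoff.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:id} holds and $\delta\in(0,1)$ is regular. Every Nash equilibrium payoff vector, under every protocol, satisfies $v_i\ge\underline v_i$ for all $i$ and $\sum_iv_i\le\overline v$. The Pareto frontier of $V$ is
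\[
\overline V=\Bigl\{v\in\mathbb R^n:\ v_i\ge\underline v_i\text{ for all }i,\ \ \sum_iv_i=\overline v\Bigr\}.
\]
If $n\ge5$, then $\overline V$ is also the Pareto frontier of $V_0$.
\end{theorem}

\begin{proof}
Given a Nash equilibrium, choose $\mu$ in the closure of $\{\mu^t\}$ with $U(\mu)=\sup_tU(\mu^t)$. By Proposition~\ref{pr:nec} and continuity, $\mu$ is feasible in \eqref{eq:program}. The equilibrium joint payoff is an average of the $U(\mu^t)$, so it is at most $\overline v$.

It remains to show that $\overline V\subset V$, and that $\overline V\subset V_0$ if $n\ge5$. If $\overline v=\sum_i\underline v_i$, then repeating a static equilibrium yields the only point of $\overline V$. Otherwise, mix a solution of \eqref{eq:program} with a small weight on an outcome that satisfies \eqref{eq:strict}, and a much smaller weight on the uniform outcome. Since $W$ is convex, this gives full-support outcomes that satisfy \eqref{eq:strict} and whose joint payoffs tend to $\overline v$. Propositions~\ref{pr:suf} and~\ref{pr:conv} then approximate each point of $\overline V$.
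\end{proof}

\medskip
\noindent\emph{The Prisoner's Dilemma.} Suppose there are no private types, and each player can incur a cost $c>0$ to give the others a total benefit $g>c$. If $e$ is the expected number of cooperators, then $U=(g-c)e$, $W=ce$, and $\underline v_i=0$. Let $n\ge3$ and let signals be binary and generic. By Theorem~\ref{thm:main}, full cooperation can be approached if $\delta>c/g$, and no cooperation is possible if $\delta<c/g$.

\section{Persuasion}

The outcomes with $W(\mu)=0$ are the Bayes correlated equilibria of Bergemann and Morris (2016). They are the outcomes available to a designer who observes $\theta$ and commits to what each player learns. Let $v^{\mathrm{ID}}$ be the highest joint payoff among them.

\begin{corollary}\label{c:id}
Suppose Assumption~\ref{as:id} holds. For every $\delta\in(0,1)$, each Bayes correlated equilibrium $\mu$ with $U(\mu)>\sum_i\underline v_i$ is a limit of outcomes played in every period of a sequential equilibrium. Moreover, $\overline v\ge v^{\mathrm{ID}}$, and $\overline v\to v^{\mathrm{ID}}$ as $\delta\to0$.
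\end{corollary}

\begin{proof}
Such a $\mu$ satisfies \eqref{eq:strict}, so Proposition~\ref{pr:suf} applies to nearby full-support outcomes. The best Bayes correlated equilibrium is at least as good as a static equilibrium, so it is feasible in \eqref{eq:program}. As $\delta\to0$, every limit of solutions of \eqref{eq:program} has $W=0$.
\end{proof}

The monotonicity constraint of Kolotilin and Li (2021) thus disappears under Assumption~\ref{as:id}, even if the senders' types are only slightly correlated. Truth-telling uses up none of the surplus because the interim bill is settled \emph{before} anyone acts. A liar who stops paying early also loses the benefit of his lie.

With one pure receiver and any number of pure senders, the optimum at each $\delta$ solves an ordinary Bayesian persuasion problem (Kamenica and Gentzkow 2011). Let $u_R$ be the receiver's payoff and $u=\sum_iu_i$. For a posterior $\pi\in\Delta(\Theta)$, define
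\[
\varphi_\gamma(\pi)=\max_a\E_\pi[u(\theta,a)+\gamma u_R(\theta,a)]-\gamma\max_a\E_\pi[u_R(\theta,a)].
\]

\begin{corollary}
For each $\delta$ there is $\gamma\ge0$ such that the receiver's posteriors under any solution of \eqref{eq:program} maximize $\E[\varphi_\gamma(\pi)]$ over all distributions of posteriors with mean $p$.
\end{corollary}

\begin{proof}
By linear programming duality, there is $\gamma\ge0$ such that every solution maximizes $U-\gamma W$ over all outcomes. For any outcome, $U-\gamma W$ is at most $\E[\varphi_\gamma]$ at the posteriors induced by its recommendations. Conversely, take any distribution of posteriors and recommend an action that attains the first maximum in $\varphi_\gamma$. Merging posteriors with the same recommendation cannot raise expected temptation, so the resulting outcome has $U-\gamma W\ge\E[\varphi_\gamma]$.
\end{proof}

\section{Public Information}\label{s:public}

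Assumption~\ref{as:id} fails when some signal is public, since a player cannot be kept ignorant of what he has seen. We now drop the assumption. In this section and the next there are no private types.

Write $x_i=(a_i,y_i)$ and $q(x)=q(y|a)$. For a function $z_i:A\times Y\to\mathbb R$, let
\[
F_i(x_i;x_i')=\sum_{x_{-i}}z_i(x_i,x_{-i})\,q(x_i',x_{-i}).
\]
Think of $z_i(a,y)/\mu(a)$ as a bonus that depends on recommendations and reports, of $x_i'$ as what player $i$ did and saw, and of $x_i$ as what he was told and reports. His \emph{rent} $R_i(\mu)$ is the minimum of $\sum_xz_i(x)q(x)$ over all $z_i$ such that, for all $a_i$ and $a_i'$,
\begin{multline}\label{eq:rent}
\sum_{a_{-i}}\mu(a)\bigl[u_i(a_i',a_{-i})-u_i(a)\bigr]+\sum_{y_i'}\max\Bigl\{0,\max_{y_i}F_i(a_i,y_i;a_i',y_i')\Bigr\}\\
\le\sum_{y_i}F_i(a_i,y_i;a_i,y_i).
\end{multline}
Set $R_i(\mu)=\infty$ if no such $z_i$ exists. The rent is the least expected bonus that induces obedience and honesty in a one-shot contract that the player may abandon after seeing his own signal. It is the value of a linear program, so $R=\sum_iR_i$ is convex and lower semicontinuous. Also $R_i(\mu)\ge\E[w_i]$.

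An \emph{outsider} is a player with one action and one signal. He need have no stake in the game, and he too can refuse to pay.

\begin{proposition}\label{pr:out}
Suppose there are no private types, some player is an outsider, and $R$ is finite at some full-support outcome. Replace $W$ by $R$ in the definitions of $\overline v$ and regularity. Then, for every regular $\delta$, the conclusions of Theorem~\ref{thm:main} about Nash equilibria and about $V$ hold without Assumption~\ref{as:id}.
\end{proposition}

The outsider breaks the budget, as in Holmstr\"om (1982). Lemma~\ref{lem:settle} makes him willing to do so without a contract.

\medskip
\noindent\emph{Subjective Evaluation.} There are an agent, a principal, and an outsider. Work costs the agent $c>0$ and gives the principal an expected benefit $g>c$. The principal observes a signal that is good with probability $h$ after work and $l$ after shirking, where $0<l<h<1$. Let $e$ be the probability of work. The principal and the outsider have zero rents.

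If the agent does not see the signal, then his rent is $ce$: choose a bonus with mean $c$ after work and mean zero after shirking. So the first best can be approached whenever $\delta>c/g$, however close $h$ is to $l$, and no money is burned.

If the agent also sees the signal, then \eqref{eq:rent} requires a nonnegative bonus after each signal, and his rent is $ceh/(h-l)$. When $h$ is close enough to $l$, he never works in any equilibrium. Kolotilin and Li (2021) find that public information about the state harms a relationship. Here public information about \emph{performance} can destroy its entire value.

\section{Few Players and Few Rounds}

The formula for $\overline v$ depends on having a third player and on having many rounds.

\begin{proposition}\label{pr:limits}
Fix $\delta\in(0,1)$.
\begin{enumerate}
\item Consider the two-player prisoner's dilemma with binary signals. Let $\pi$ be a distribution on $Y_1\times Y_2$ whose matrix is positive and nonsingular, and let $\eps>0$. If $q(\cdot|a)$ is close enough to $\pi$ for all $a$, then every Nash equilibrium under every protocol has joint payoff at most $g-c+\eps$.
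\item In any game, suppose $q(y|a')\le(1+\alpha)q(y|a)$ for all $a,a',y$. Every Nash equilibrium under a protocol with $N\ge1$ rounds per period satisfies $W(\mu^t)\le C\alpha N$ for all $t$, where $C$ depends only on $n$, $\delta$, and the payoffs $u_i$.
\end{enumerate}
\end{proposition}

In part 1, $\overline v=2(g-c)$ when $\delta>c/g$. So on an open set of monitoring structures, two players get at most about half of $\overline v$. By part 2, the number of rounds needed to overcome a given temptation grows without bound as the signals become uninformative. Rounds of payments are a substitute for precise monitoring.

\section{Conclusion}

When three or more players can talk and pay freely, private information and private monitoring generically cost them nothing. What remains is the temptation to take a profitable action and leave. The optimal relationship is the solution of an information design problem with a budget for this temptation.

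The result is a benchmark, and it relies on strong features of the standard model. Players are risk neutral, have unlimited wealth, share a prior, and deviate one at a time. Our equilibria expose them to large payment risk, and in general they approach the frontier without reaching it. We do not know whether conversation suffices with three or four players. The optimal tradeoff between incentives and payment risk, and the case of persistent types, also remain open.

\appendix

\section{Identification}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Let $m_i=|X_i|$, where $X_i=\Theta_i$ for $p$ and $X_i=A_i\times Y_i$ for $q^\theta$. Order the players so that $m_1\le\dots\le m_n$. An array $\pi$ is identifying if it has the following properties:
\begin{enumerate}
\item[(a$_i$)] $M_i\cdot\pi=0$ only if $M_i=0$, for each $i$;
\item[(b)] $M_1\cdot\pi=M_2\cdot\pi$ only if $M_1$ and $M_2$ are the same multiple of the identity.
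\end{enumerate}
Each property says that a matrix that is linear in $\pi$ has a nonzero minor of a given size. A minor is a homogeneous polynomial in $\pi$. For $p$, it therefore suffices to find, for each property, one real array that has it. For $q^\theta$, it suffices to find one with $\sum_y\pi(a,y)=0$ for all $a$. Indeed, the minor is then nonzero at $q^\theta+s\pi$ for large $s$, so it does not vanish identically on the affine hull of the monitoring structures.

The properties are invariant under a linear change of coordinates in each $\mathbb R^{X_i}$. For $q^\theta$, choose coordinates that include the $|A_i|$ sums over $y_i$, and call these coordinates \emph{marked}. For $p$, mark nothing. Call a tuple of coordinates marked if all its entries are. At most half of each player's coordinates are marked, and we need arrays that vanish at marked $n$-tuples. We will use the following fact. If each of two sets is at most half marked, then the smaller one has an injection into the larger one that sends marked elements to unmarked elements.

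For (a$_i$), take such an injection from $X_i$ to $X_{-i}$, and let $\pi$ be the indicator of its graph.

For (b), view $\pi$ as a list of $m'=m_3\cdots m_n\ge m_2$ matrices $\pi_k$ of size $m_1\times m_2$. The equation reads $M_1\pi_k=\pi_kM_2^\top$ for all $k$.

Suppose first that $m'>m_1$. Let $\pi_k=e_kf_k^\top$, where any $m_1$ of the vectors $e_k$ are linearly independent and the $f_k$ are coordinate vectors. By the fact above, we can use every coordinate vector and have $f_k$ unmarked whenever $k$ is marked. The equations give $M_1e_k=c_ke_k$ and $M_2f_k=c_kf_k$ for some scalars $c_k$. A matrix of order $m_1$ with $m_1+1$ eigenvectors in general position is scalar. So all the $c_k$ are equal, and (b) holds.

Otherwise $m_1=m_2=m'=m$. The case $m=1$ is trivial and $m=2$ is excluded, so let $m\ge3$. Let $\Pi$ be a permutation matrix that vanishes at marked pairs, $D$ a diagonal matrix with distinct entries, and $J$ the matrix of ones. Put $J$ at an unmarked position in the list, $\Pi$ and $D\Pi$ at two other positions, and zero elsewhere. We have $M_1\Pi=\Pi M_2^\top$. Since $J=J\Pi$, the other two equations say that $M_1$ commutes with $D$ and $J$. So $M_1$ is scalar and $M_2=M_1$.
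\end{proof}

\begin{lemma}\label{lem:table}
Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be finite, and let $\pi^\omega$ be an identifying array on $X$ for each $\omega\in\Omega$. Suppose the numbers $F_i(\omega_i,x_i,x_i')$ satisfy $\sum_i\sum_{\omega_i,x_i}F_i(\omega_i,x_i,x_i)=0$. Then there is $z:\Omega\times X\to H$ such that
\[
\sum_{\omega_{-i},x_{-i}}z_i(\omega,x)\,\pi^\omega(x_i',x_{-i})=F_i(\omega_i,x_i,x_i')\quad\text{for all }i,\omega_i,x_i,x_i'.
\]
\end{lemma}

\begin{proof}
The left-hand sides define a linear map of $z$. A family of matrices $M_i(\omega_i)$ is orthogonal to its image if and only if
\[
\sum_{\omega,x}\sum_iz_i(\omega,x)\,(M_i(\omega_i)\cdot\pi^\omega)(x)=0\quad\text{for all }z:\Omega\times X\to H.
\]
This holds if and only if $M_i(\omega_i)\cdot\pi^\omega$ is the same for all $i$, at each $\omega$. Then $M_i(\omega_i)=c(\omega)I$ for all $i$. Since $c$ depends only on $\omega_1$ and also only on $\omega_2$, it is constant. By hypothesis $F$ is orthogonal to every such family, so it lies in the image.
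\end{proof}

\section{Equilibrium}

\begin{proof}[Proof of Proposition~\ref{pr:suf}]
Let $\nu^i$ attain the minimum that defines $\underline v_i$. Subtract from $u_i$ the payoff of type $\theta_i$ from a best reply to $\nu^i$. This affects no incentives. Now $\underline v_i=0$, and no type can get more than zero against $\nu^i$. Let
\[
s_i=\frac{\delta v_i}{1-\delta}>0,\qquad \kappa=\frac{\sum_is_i-W(\mu)}{n}>0.
\]

\emph{The bills.} Let $x_i=(a_i,y_i)$ and $x_i'=(a_i',y_i')$. Write $\E[\,\cdot\,|\theta_i,a_i,x_i']$ for the expectation over $(\theta_{-i},x_{-i})$ with probabilities proportional to
\begin{equation}\label{eq:weights}
p(\theta)\,\mu(a|\theta)\,q(y_i',y_{-i}|\theta,a_i',a_{-i}).
\end{equation}
This is the belief of a truthful type $\theta_i$ who was told $a_i$, chose $a_i'$, and saw $y_i'$. There is an ex-post bill $B:\Theta\times A\times Y\to H$ with
\begin{equation}\label{eq:B}
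s_i+\E[B_i(\theta,x)\,|\,\theta_i,a_i,x_i']=
\begin{cases}
w_i(\theta_i,a_i)+\kappa,&\text{if }x_i'=x_i,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
To obtain it, move $s_i$ to the right, multiply by the sum of the weights \eqref{eq:weights}, and apply Lemma~\ref{lem:table} to the arrays $q^\theta$ with $z=p\mu B$. The diagonal terms sum to $W(\mu)+n\kappa-\sum_is_i=0$, as required.

Let $c_i(\theta_i)=\E[u_i+w_i\,|\,\theta_i]+\kappa$ and $M=\max_i(\max|u_i|+\max|B_i|+s_i)$. Applying Lemma~\ref{lem:table} to the single array $p$ gives an interim bill $b:\Theta\to H$ with
\begin{equation}\label{eq:b}
\E[b_i(\hat\theta_i,\theta_{-i})\,|\,\theta_i]=
\begin{cases}
v_i+s_i-c_i(\theta_i),&\text{if }\hat\theta_i=\theta_i,\\
-M,&\text{otherwise.}
\end{cases}
\end{equation}
The diagonal terms again sum to zero, because $\sum_iv_i=U(\mu)$.

Let $K$ bound the norms of $b$ and $B$, and apply Lemma~\ref{lem:settle} with a small $\eps<\min_is_i/3$. Below, the constants in $O(\eps)$ depend only on the objects fixed before $\eps$.

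\emph{The device.} The device starts in a normal mode. In each period of this mode it collects type reports $\hat\theta$, runs a settlement drawn from $P_{b(\hat\theta)}$, privately recommends actions drawn from $\mu(\cdot|\hat\theta)$, collects signal reports $\hat y$, and runs a settlement drawn from $P_{B(\hat\theta,a,\hat y)}$. It then forgets the period.

A player \emph{defaults} if his payments in some round differ from his instructions. At the first default, the device moves permanently to mode $i$, where $i$ is the defaulter with the lowest index. In mode $i$ it calls for no payments, recommends a fixed action to $i$, and draws the others' recommendations from $\nu^i(\hat\theta_{-i})$. There is one exception. If the default occurs in round $k$ of an interim settlement, then in that period the others' recommendations are drawn from $\nu^i(\hat\theta_{-i})$ with probability $\rho^k$ and from $\mu(\cdot|\hat\theta)$ with probability $1-\rho^k$.

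Finally, in mode $i$ each profile of instructions is replaced by a uniformly drawn profile with probability $\zeta>0$. Given $N$, choose $\zeta$ so small that this noise changes any continuation payoff by at most $\eps$.

A player is \emph{honest} if he reports truthfully and follows all instructions. Fix $i$ and let the others be honest. We measure payoffs as discounted sums. By dynamic programming, it suffices to show that honesty is optimal within a normal period, and yields $v_i+s_i=v_i/(1-\delta)$, when ending the period without default is worth $s_i$. We work backward.

\emph{Step 1: the ex-post settlement.} Let $\bar B$ be the mean of the bill given $i$'s information at the start of the settlement, and let $\beta=s_i+\bar B_i$. He faces the distribution $P_{\bar B}$, so completing the settlement is worth $\beta$.

Condition on $\xi^1,\dots,\xi^k$, which includes everything he has learned when he pays in round $k$. Measure payoffs from the end of an honestly paid round $k$. Default saves at most $\eps$ in that round and yields at most $\eps$ afterward. Completion yields at least
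\[
s_i+\rho^k\bar B_i-\eps=(1-\rho^k)s_i+\rho^k\beta-\eps.
\]
So default gains at most $3\eps-\min\{s_i,\beta\}$. It follows that the settlement is worth at most $\max\{\beta,3\eps\}$ under any strategy, and that completion is strictly optimal in every round if $\beta>3\eps$.

\emph{Step 2: the action and the signal report.} Suppose $i$ reported his type truthfully and completed the interim settlement. Observing it multiplies the weights \eqref{eq:weights} by factors in $[1-\eps,1+\eps]$. So his conditional expectations of $u_i$ and $B_i$ change by $O(\eps)$.

By \eqref{eq:B} and Step 1, obeying and then reporting truthfully gives a continuation worth $w_i+\kappa+O(\eps)$ after every signal. Any other combination of action and report gives a continuation worth at most $O(\eps)$. Disobedience raises the current payoff by at most $w_i+O(\eps)$. So for small $\eps$, honesty is strictly optimal from this point on. It is worth $c_i(\theta_i)+O(\eps)$ after every interim sequence.

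\emph{Step 3: the interim settlement after a truthful report.} Condition again on $\xi^1,\dots,\xi^k$. By \eqref{eq:b}, Step 2, and Lemma~\ref{lem:settle}, completion yields at least
\[
c_i+\rho^k(v_i+s_i-c_i)-O(\eps).
\]
A defaulter receives no informative recommendation. Given only $\theta_i$, any action yields at most zero against $\nu^i$, and at most $\E[u_i+w_i|\theta_i]=c_i-\kappa$ against $\mu$. His beliefs have moved by $O(\eps)$, so default yields at most $(1-\rho^k)(c_i-\kappa)+O(\eps)$. Completion is better by at least
\[
\rho^k(v_i+s_i)+(1-\rho^k)\kappa-O(\eps),
\]
which is positive for small $\eps$.

\emph{Step 4: the type report.} By \eqref{eq:B}, \eqref{eq:b}, and part 2 of Lemma~\ref{lem:settle}, honesty yields exactly $v_i+s_i$ to every type. Suppose $i$ lies, so that his expected interim bill is $-M$. Take any pure continuation strategy, and let $T$ be the interim round in which he defaults, with $T=N$ if he does not. Then $T$ is a stopping time, and parts 2 and 3 of Lemma~\ref{lem:settle} give
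\[
\E[S_i^T]=-M-\E[S_i^N-S_i^T]\le-M\,\E[1-\rho^T]+\eps.
\]
His remaining payoff is at most $(1-\rho^T)M+O(\eps)$. After a default, this holds because he faces $\nu^i$ with probability $\rho^T$. After completion, it holds by Step 1 and the choice of $M$, since $\rho^N=0$. So lying yields at most $O(\eps)$, which is below $v_i+s_i$ for small $\eps$.

Thus honesty is a Nash equilibrium with outcome $\mu$ and payoff vector $v$.

\emph{Step 5: sequential rationality.} In every mode, every profile of instructions has positive probability, and each player's type and signal have full support. So every private history of $i$ has positive probability given his own moves and honest opponents. Let each player be honest as long as he has been honest. At his other histories, let him use a strategy that is optimal at every history against honest opponents; one exists by dynamic programming.

Under this profile a player's opponents remain honest whatever he does. His beliefs are therefore determined by Bayes' rule at every history, and they are the limit of the beliefs under any sequence of trembles. Histories at which he has been honest are on the equilibrium path, so honesty is optimal there. At all other histories his strategy is optimal by construction.
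\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:conv}]
The device above has finitely many states. Steps 1--4 show that each of the finitely many first deviations within a period is strictly unprofitable. Continuation payoffs are continuous in the device's probabilities, uniformly over strategies. We may therefore replace these probabilities by nearby dyadic numbers, keeping full support.

Encode reports and instructions as bit strings, using surjective decoding maps. Given an instruction, let the device draw its code independently from a fixed full-support dyadic distribution over the codes for that instruction. Then every string can occur. Each step of the device is now a circuit of additions and multiplications modulo 2, applied to its state, the reports, the public payments, and fair coins.

\emph{The conversation.} A bit $\phi$ is \emph{stored} if $\phi=\phi^1+\dots+\phi^n$, where the share $\phi^j$ is held by everyone except $j$. A bit is \emph{relayed} to a player if three other players who know it send it to him privately and he takes the majority. The initial state is stored with publicly known shares. The players evaluate the circuits using the following operations.
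\begin{itemize}
\item \emph{Coin.} For each $j$, the players other than $j$ simultaneously announce uniform bits among themselves. Their sum is the share $r^j$ of a stored coin $r$.
\item \emph{Output to $j$.} The share $\phi^j$ is relayed to $j$.
\item \emph{Addition.} Stored bits are added share by share. A commonly known bit is added to the first share.
\item \emph{Report by $j$.} For each bit $\phi$ of the report, a fresh coin $r$ is output to $j$. He then announces all the sums $\phi+r$ to everyone at once. Adding each sum to its coin stores $\phi$.
\item \emph{Multiplication of $\phi$ and $\psi$.} For each pair $(j,k)$, fix three players outside $\{j,k\}$, which is possible because $n\ge5$. They know $\phi^j\psi^k$. A fresh coin $r$ is output to each of them, and they relay $\phi^j\psi^k+r$ to each other player. Adding this bit to $r$ stores $\phi^j\psi^k$. Summing over $(j,k)$ stores $\phi\psi$.
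\end{itemize}
Instructions are output to their recipients. Each player always follows these operations, and he chooses reports, payments, and actions as in the equilibrium with the device. His \emph{reduced history} omits the bits he has sent in relays and records only the majority in each relay to him. His strategy depends only on his reduced history.

\emph{Incentives against opponents who conform.} Suppose everyone except $i$ follows the operations and is honest. Player $i$'s messages in relays are outvoted, and the shares of a coin are independent and uniform whatever he announces. So the circuits are evaluated correctly, and any announcement in a report operation amounts to some report that he knows.

Next consider what he sees. The announcements and shares that he sees when a coin is created are uniform and independent of the past and of the coin's value, because he lacks $r^i$. In a report or multiplication, he sees for each fresh coin either $r^i$ or a bit masked by $r^i$. This bit is again uniform and independent of the past. When an instruction is output to him, the missing share is determined by the instruction and the shares he holds. By induction, his reduced history is equivalent to his history in the game with the device, together with independent noise.

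It follows that every reduced history has positive probability given his own moves. It also follows that his strategy is optimal at each reduced history, given the Bayesian beliefs that conforming opponents induce.

\emph{Beliefs.} It remains to justify these beliefs after relays that were not unanimous. Number the steps of the infinite game $1,2,\dots$, giving each relay its own step. At step $l$, let each player who moves tremble to a uniform move with probability $\eta^{(n+1)^{-l}}$, and let $\eta\to0$.

Fix an information set of $i$. A history in it at which the others make $k_l$ errors at step $l$ has weight of order $\eta^{\sum_lk_l(n+1)^{-l}}$. Since $k_l\le n$, the limit beliefs are concentrated on histories whose sequence $(k_1,k_2,\dots)$ is lexicographically smallest.

Because every reduced history is possible, some history in the information set has one error at each non-unanimous relay to $i$ and no other errors by the opponents. No history has a smaller sequence. Indeed, consider a history that has this pattern before step $l$. All earlier errors were outvoted, so the three senders at step $l$ hold the same bit, and a non-unanimous relay requires $k_l\ge1$. If $k_l=1$, then the majority is correct.

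So $i$ always believes that the only errors were outvoted messages to him. These errors do not affect anyone's later play, and they carry the same weight in all minimal histories. His beliefs about everything else are therefore the Bayesian beliefs above, and the profile is a sequential equilibrium.
\end{proof}

\section{Public Information}

\begin{lemma}\label{lem:z}
Suppose there are no private types. For any Nash equilibrium and period $t$, there are functions $z_i$ that satisfy \eqref{eq:rent} at $\mu^t$, such that
\[
\sum_xz_i(x)q(x)=\E[C_i^t],\quad\sum_x|z_i(x)|q(x)\le\E|C_i^t|,\quad\Bigl|\sum_iz_i(x)\Bigr|\le\frac{\delta}{1-\delta}\max_a\Bigl|\sum_iu_i(a)\Bigr|.
\]
Here payoffs are normalized so that $\underline v_i=0$, and $C_i^t$ is as in the proof of Proposition~\ref{pr:nec}.
\end{lemma}

\begin{proof}
Let $h$ be the complete history before the period-$t$ actions, including the state of the device. Let $C_i(h,a,y)$ be the expectation of $C_i^t$ when the equilibrium strategies are followed after $(h,a,y)$. Set $z_i(a,y)=\E[\mathbf 1\{a^t=a\}\,C_i(h,a,y)]$. The first two properties are immediate, and the third holds because payments cancel.

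Player $i$ can deviate as follows. When due to choose $a_i$, he chooses $a_i'$. On seeing $y_i'$, he either stops paying and secures zero, or continues as if he had chosen $a_i$ and seen some $y_i$. Past actions and signals affect later play only through the players' strategies. So the second option contributes $F_i(a_i,y_i;a_i',y_i')$ to his expected payoff. No such deviation is profitable, which is \eqref{eq:rent}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:out}]
Normalize $\underline v_i=0$. By Lemma~\ref{lem:z}, $R(\mu^t)\le\sum_i\E[C_i^t]\le L(\sup_sU(\mu^s))$. Since $R$ is lower semicontinuous, the upper bound follows as in Theorem~\ref{thm:main}. Static equilibria have $R=0$, and $R$ is convex and finite at some full-support outcome. So, as in that theorem, it remains to implement each full-support $\mu$ with $R(\mu)<L(U(\mu))$, with any positive payoffs $v_i$ that sum to $U(\mu)$.

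Let $s_i=\delta v_i/(1-\delta)$ and $\kappa=(\sum_is_i-R(\mu))/n$. For each player other than the outsider, let $z_i$ attain $R_i(\mu)$ and set
\[
B_i(a,y)=\frac{z_i(a,y)}{\mu(a)}+\kappa-s_i.
\]
Let the outsider's bill balance the budget. His rent is zero, so the expectation of $s_i+B_i$ is $\kappa$ for him. For all players, let $c_i=\E[u_i]+R_i(\mu)+\kappa$ and $b_i=v_i+s_i-c_i$. Then $b\in H$. Use the device of Proposition~\ref{pr:suf} with these bills and with $3\eps<\kappa$.

Step 1 is unchanged. The interim bill is constant, so its settlement reveals nothing. The outsider therefore always has $\beta=\kappa$ and completes the ex-post settlement. For any other player, $\beta-\kappa$ equals $F_i(a_i,y_i;a_i',y_i')$ divided by the probability of being told $a_i$ and then seeing $y_i'$ after choosing $a_i'$. By Step 1, the settlement is worth at most $\kappa+\max\{0,\beta-\kappa\}$, and completing it attains this value when $\beta\ge\kappa$. Constraint \eqref{eq:rent} with $a_i'=a_i$ implies that, after obedience, a truthful report is optimal and gives $\beta\ge\kappa$. The other constraints in \eqref{eq:rent} then make obedience optimal. This replaces Step 2.

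Step 3 holds because $R_i(\mu)\ge\E[w_i]$. There is no type to misreport, and Step 5 is unchanged.
\end{proof}

\section{Few Players and Few Rounds}

\begin{proof}[Proof of Proposition~\ref{pr:limits}]
Fix an equilibrium and a period $t$, and take the functions $z_i$ from Lemma~\ref{lem:z}.

\emph{Part 1.} View $q$, $z_1$, and $z_2$ as $4\times4$ matrices with rows $x_1$ and columns $x_2$. Then $F_1=z_1q^\top$ and $F_2=z_2^\top q$. With $Z=z_1+z_2$,
\begin{equation}\label{eq:two}
F_1^\top q+qF_2=qZ^\top q,\qquad\tr F_1+\tr F_2=\tr(Z^\top q).
\end{equation}
All bounds below are uniform over protocols, equilibria, and periods. By Lemma~\ref{lem:z}, $Z$ is bounded. By \eqref{eq:rent}, the diagonal entries of $F_i$ are nonnegative, and every entry is at most $\tr F_i+c$. So the entries of $F_1$ and $F_2$ are bounded above. The entries of $q$ are bounded away from zero, so summing all entries in the first equation of \eqref{eq:two} shows that the entries of $F_1$ and $F_2$ are also bounded below.

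Let $J$ be the $2\times2$ matrix of ones, $D=\frac14J\otimes\pi^{-1}$, and $P=\frac12J\otimes I$. As $q\to J\otimes\pi$, we have $qD\to P$, $Dq\to P$, and $qDq-q\to0$. Multiplying the first equation of \eqref{eq:two} by $D$ and taking traces gives
\[
\tr(F_1P)+\tr(F_2P)=\tr F_1+\tr F_2+o(1).
\]
Let $e_i$ be the probability that $i$ cooperates. In \eqref{eq:rent}, take $y_i=y_i'$, average over $a_i'$, and sum over $a_i$. This gives $c(e_i-\frac12)+\tr(F_iP)\le\tr F_i$. Hence $e_1+e_2\le1+o(1)$, and $U(\mu^t)\le g-c+o(1)$.

\emph{Part 2.} Let $\bar u$ bound all the normalized payoffs $|u_i|$. A player who stops paying in a given round keeps his receipts in that round, and gets at least $-\bar u/(1-\delta)$ afterward. The players' equilibrium continuation payoffs sum to at most $n\bar u/(1-\delta)$. So expected gross payments in any round are at most $2n\bar u/(1-\delta)$. It follows that $\sum_i\E|C_i^t|\le CN$, with $C$ as stated.

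By hypothesis, $|q(y|a')-q(y|a)|\le\alpha q(y|a)$. Taking $y_i=y_i'$ in \eqref{eq:rent}, choosing the most tempting $a_i'$, and summing over $a_i$ gives
\[
\E[w_i]\le\alpha\sum_x|z_i(x)|q(x)\le\alpha\,\E|C_i^t|.
\]
Summing over $i$ completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Ben-Or, M., S. Goldwasser, and A. Wigderson (1988). Completeness theorems for non-cryptographic fault-tolerant distributed computation. \emph{Proceedings of STOC}, 1--10.
\item Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 487--522.
\item Compte, O. (1998). Communication in repeated games with imperfect private monitoring. \emph{Econometrica} 66, 597--626.
\item Cr\'emer, J. and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56, 1247--1257.
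\item Dwork, C., F. McSherry, K. Nissim, and A. Smith (2006). Calibrating noise to sensitivity in private data analysis. \emph{Proceedings of TCC}, 265--284.
\item Fong, Y. and J. Li (2017). Information revelation in relational contracts. \emph{Review of Economic Studies} 84, 277--299.
\item Fuchs, W. (2007). Contracting with repeated moral hazard and private evaluations. \emph{American Economic Review} 97, 1432--1448.
\item Gerardi, D. (2004). Unmediated communication in games with complete and incomplete information. \emph{Journal of Economic Theory} 114, 104--131.
\item Goldl\"ucke, S. and S. Kranz (2012). Infinitely repeated games with public monitoring and monetary transfers. \emph{Journal of Economic Theory} 147, 1191--1221.
\item Harrington, J. and A. Skrzypacz (2011). Private monitoring and communication in cartels: Explaining recent collusive practices. \emph{American Economic Review} 101, 2425--2449.
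\item Holmstr\"om, B. (1982). Moral hazard in teams. \emph{Bell Journal of Economics} 13, 324--340.
\item H\"orner, J. and A. Skrzypacz (2016). Selling information. \emph{Journal of Political Economy} 124, 1515--1562.
\item Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
\item Kandori, M. and H. Matsushima (1998). Private observation, communication and collusion. \emph{Econometrica} 66, 627--652.
\item Kolotilin, A. and H. Li (2021). Relational communication. \emph{Theoretical Economics} 16, 1391--1430.
\item Kosenok, G. and S. Severinov (2008). Individually rational, budget-balanced mechanisms and allocation of surplus. \emph{Journal of Economic Theory} 140, 126--161.
\item Levin, J. (2002). Multilateral contracting and the employment relationship. \emph{Quarterly Journal of Economics} 117, 1075--1103.
\item Levin, J. (2003). Relational incentive contracts. \emph{American Economic Review} 93, 835--857.
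\item Luby, M., S. Micali, and C. Rackoff (1983). How to simultaneously exchange a secret bit by flipping a symmetrically-biased coin. \emph{Proceedings of FOCS}.
\item Maurer, U. (2006). Secure multi-party computation made simple. \emph{Discrete Applied Mathematics} 154, 370--381.
\item Rahman, D. and I. Obara (2010). Mediated partnerships. \emph{Econometrica} 78, 285--308.
\item Sadakane, H. (2023). Multistage information transmission with voluntary monetary transfers. \emph{Theoretical Economics} 18, 267--301.
\item Sekiguchi, T. (1997). Efficiency in repeated prisoner's dilemma with private monitoring. \emph{Journal of Economic Theory} 76, 345--361.
\item Sugaya, T. and A. Wolitzky (2017). Bounding equilibrium payoffs in repeated games with private monitoring. \emph{Theoretical Economics} 12, 691--729.
\item Sugaya, T. and A. Wolitzky (2018). Bounding payoffs in repeated games with private monitoring: $n$-player games. \emph{Journal of Economic Theory} 175, 58--87.
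\item Sugaya, T. and A. Wolitzky (2023). Monitoring versus discounting in repeated games. \emph{Econometrica} 91, 1727--1761.
\item Whitmeyer, M. and Z. Zhao (2026). The dividing-the-pie order. arXiv:2612.33092.
\end{list}

\end{document}
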